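\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}
\title{The exact gauge condition for Lebesgue points of Poincar\'e pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the gauge functions $h$ for which a $Q$-Poincar\'e inequality for a single pair $(u,g)$, $g\in L^Q$, in a $Q$-doubling space with a chain condition forces $u$ to have Lebesgue points $H^h$-a.e. The condition is strictly stronger than the euclidean one, and the two differ at the third iterated logarithm. This improves a theorem of Karak and Koskela and answers their question in the negative. We also find the exact conditions when the chain condition is dropped and when the exponent is smaller than $Q$, and we show that the euclidean condition suffices for pairs with the truncation property.
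\end{abstract}
\maketitle

\section{Introduction}
A function in $W^{1,n}(\mathbb{R}^n)$, $n\geq 2$, can fail to have Lebesgue points only on a set of capacity zero. Such a set has zero Hausdorff $h$-measure whenever, with $Q=n$,
\begin{equation}\label{euclid}
\int_0^1 h(t)^{1/(Q-1)}\,\frac{dt}{t}<\infty,
\end{equation}
see \cite[Theorem 7.1]{MH72} or \cite[Theorem 5.1.13]{AH96}. We ask how much of this follows from the Poincar\'e inequality for the one function under consideration.

A metric measure space $(X,d,\mu)$ is \textit{$Q$-doubling} if balls have positive and finite measure and there is $c>0$ such that
\begin{equation}\label{doubling}
\mu(B(x,s))\geq c\,(s/r)^Q\mu(B(a,r))\quad\text{for } x\in B(a,r),\ 0<s\leq r.
\end{equation}
We call $(u,g)$ a \textit{$p$-Poincar\'e pair} if $u$ is integrable on balls, $0\leq g\in L^p(X)$, and there are $C,\lambda\geq1$ such that every ball $B$ satisfies
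\begin{equation}\label{PI}
\dashint_B|u-u_B|\,d\mu\leq C\diam(B)\left(\dashint_{\lambda B}g^p\,d\mu\right)^{1/p}.
\end{equation}
We call $x$ a \textit{Lebesgue point} of $u$ if there is $u^*(x)\in\mathbb{R}$ with
\[
\lim_{r\to0}\dashint_{B(x,r)}|u-u^*(x)|\,d\mu=0.
\]
By the Lebesgue differentiation theorem, $u^*$ is a representative of $u$.

Suppose that $X$ is complete and $Q$-doubling, $Q>1$, and that \eqref{PI} holds with $p=Q$ for all functions and their upper gradients. Then \eqref{euclid} still guarantees Lebesgue points $H^h$-a.e.\ for functions in $W^{1,Q}(X)$. Karak and Koskela \cite{KKa} deduced this from \cite{KL02}, \cite{BO05} and \cite{KZ08}. For a single pair they proved the following.

\medskip
\noindent\textbf{Theorem A} (\cite[Theorem B]{KKa})\textbf{.} Let $X$ be a $Q$-doubling space, $Q>1$, with the chain condition of \cite[Definition 3.1]{KKa}, and let $(u,g)$ be a $Q$-Poincar\'e pair. If $h(t)=\log^{1-Q-\epsilon}(1/t)$, $\epsilon>0$, then $u_{B(x,r)}$ converges as $r\to0$ for $H^h$-a.e.\ $x$.
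\medskip

They left open whether every gauge satisfying \eqref{euclid} can be used. The answer is no, and the correct condition is
\begin{equation}\label{sharp}
\sum_{n=0}^\infty\left(\int_{t_{n+1}}^{t_n}h(t)^{1/(Q-1)}\,\frac{dt}{t}\right)^{(Q-1)/Q}<\infty,\qquad t_n=\exp\big(-2^{2^n}\big).
\end{equation}
Call a gauge \textit{regular} if $h(t)/t^Q$ is non-increasing. Questions about null sets always reduce to regular gauges, see Remark \ref{regular}.

\medskip
\noindent\textbf{Theorem B.} Let $Q>1$.
\begin{enumerate}
\item[(i)] Let $X$ be a $Q$-doubling space with the weak chain condition (Definition \ref{chain}), and let $(u,g)$ be a $Q$-Poincar\'e pair. If the gauge $h$ satisfies \eqref{sharp}, then $H^h$-a.e.\ point is a Lebesgue point of $u$.
\item[(ii)] There is a compact, geodesic, Ahlfors $Q$-regular space $T$ with the following property. For every regular gauge $h$ that violates \eqref{sharp}, there are a $Q$-Poincar\'e pair $(u,g)$ on $T$ and a compact set $E$ such that
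\begin{equation}\label{failure}
H^h(E)>0\quad\text{and}\quad\lim_{r\to0}u_{B(x,r)}=\infty\ \text{ for all }x\in E.
\end{equation}
\end{enumerate}

The weak chain condition holds in the spaces of Theorem A and in all connected spaces. The space $T$, being geodesic, satisfies the assumptions of Theorem A \cite[Lemma 3.4]{KKa}.

To compare the conditions, write $\ell_1=\log(1/t)$, $\ell_2=\log\ell_1$ and $\ell_3=\log\ell_2$ for small $t$. The gauges $\ell_1^{1-Q-\epsilon}$ and $\ell_1^{1-Q}\ell_2^{1-Q-\epsilon}$ satisfy \eqref{sharp}. For
\[
h=\ell_1^{1-Q}\ell_2^{1-Q}\ell_3^{-\gamma},
\]
the $n$th term of \eqref{sharp} is comparable to $n^{-\gamma/Q}$. So this gauge works for Poincar\'e pairs exactly when $\gamma>Q$, whereas \eqref{euclid} holds for $\gamma>Q-1$.

Our next result shows that chains improve the gauge condition only at the critical exponent.

\medskip
\noindent\textbf{Theorem C.} Let $Q>1$ and $1\leq p\leq Q$, and consider the condition
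\begin{equation}\label{crude}
\int_0^1\big(t^{p-Q}h(t)\big)^{1/p}\,\frac{dt}{t}<\infty.
\end{equation}
\begin{enumerate}
\item[(i)] If the gauge $h$ satisfies \eqref{crude} and $(u,g)$ is a $p$-Poincar\'e pair in a $Q$-doubling space, then $H^h$-a.e.\ point is a Lebesgue point of $u$.
\item[(ii)] If a regular gauge $h$ violates \eqref{crude}, then \eqref{failure} holds for some $p$-Poincar\'e pair and some compact set $E$. The space can be taken to be $T$ if $p<Q$, and an Ahlfors $Q$-regular Cantor set if $p=Q$.
\end{enumerate}

Only part (ii) is new here. Part (i) is the usual telescoping argument, as in \cite[Section 3]{KKa} and \cite{Kar17}, and \eqref{crude} appears in the capacity estimates of Costea \cite{Cos09}; see also \cite{BO05}.

Finally, \eqref{euclid} does suffice if we may truncate. In a slight variant of the definition in \cite{HK00}, we say that a $Q$-Poincar\'e pair has the \textit{truncation property} if the pairs
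\[
\big(\min\{\max\{u,a\},b\},\ g\chi_{\{a\leq u\leq b\}}\big),\qquad a<b,
\]
satisfy \eqref{PI} with $p=Q$ and constants independent of $a,b$.

\medskip
\noindent\textbf{Theorem D.} Let $(u,g)$ be a $Q$-Poincar\'e pair with the truncation property in a $Q$-doubling space, $Q>1$. If the gauge $h$ satisfies \eqref{euclid}, then $H^h$-a.e.\ point is a Lebesgue point of $u$.
\medskip

This requires neither completeness nor a chain condition. For related results in non-complete spaces where the Poincar\'e inequality holds for all functions, see \cite{KKb} and \cite{BB19}.

Section 2 contains notation and two covering lemmas. We prove the two parts of Theorem B in Sections 3 and 4, and Theorems C and D in Section 5.

\section{Notation and preliminaries}
Throughout, $Q>1$, $Q'=Q/(Q-1)$, and $X$ is a $Q$-doubling space with at least two points and a Borel regular measure $\mu$. Balls are open, $\lambda B(x,r)=B(x,\lambda r)$, and $u_B=\dashint_Bu\,d\mu$ is the mean of $u$ over $B$. The space is \textit{Ahlfors $Q$-regular} if $\mu(B(x,r))$ is comparable to $r^Q$ for $r\leq\diam X$. The letters $c,C$ denote positive constants that may change from line to line. By \eqref{doubling}, a set of diameter at most $t$ can be covered by $C(t/s)^Q$ balls of diameter at most $s$, for $0<s\leq t$.

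A \textit{gauge} is a continuous non-decreasing function $h$ on $[0,\infty)$ that vanishes exactly at $0$. We set $H^h(E)=\lim_{\delta\to0}H^h_\delta(E)$, where $H^h_\delta(E)$ is the infimum of $\sum h(\diam B_i)$ over countable covers of $E$ by balls of diameter at most $\delta$.

\begin{remark}\label{regular}
Given a gauge $h$, let $h^*(t)=\inf_{0<\theta\leq1}\theta^{-Q}h(\theta t)$. Then $h^*$ is either a regular gauge or identically zero. The covering property above gives $H^{h^*}\leq H^h\leq CH^{h^*}$. Hence Theorems B and C, applied to $h^*$, decide the problem for every gauge.
\end{remark}

For integers $j,n\geq0$ we write
\[
r_j=3^{-j},\qquad h_j=h(r_j),\qquad w_j=h_j^{1/(Q-1)},
\]
\[
N_n=2^{2^n},\qquad I_n=\{j:N_n\leq j<N_{n+1}\},\qquad W_n=\sum_{j\in I_n}w_j.
\]
Conditions \eqref{euclid}, \eqref{sharp} and \eqref{crude} are respectively equivalent to
\begin{equation}\label{discrete}
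\sum_jw_j<\infty,\qquad\sum_nW_n^{1/Q'}<\infty,\qquad\sum_j\big(r_j^{p-Q}h_j\big)^{1/p}<\infty.
\end{equation}
This follows from the monotonicity of $h$. For the second condition one also uses $t_{n+1}<r_{N_n}<t_n$ and the subadditivity of $s\mapsto s^{1/Q'}$.

The first lemma is standard.

\begin{lemma}\label{density}
If $\nu$ is a finite Borel measure and $\Lambda\geq1$, then $\sup_j\nu(B(x,\Lambda r_j))/h_j<\infty$ for $H^h$-a.e.\ $x$.
\end{lemma}
\begin{proof}
Fix $K$ and $i$. Each point $x$ of the exceptional set $E$ has a ball $B(x,\Lambda r_j)$, $j\geq i$, of $\nu$-measure at least $Kh_j$. By the $5B$-covering lemma \cite[Theorem 1.2]{Hei01}, some disjoint subfamily covers $E$ after dilation by $5$. Each dilated ball is covered by $C$ balls of diameter at most $r_j$. Thus $H^h_{r_i}(E)\leq C\nu(X)/K$. Let $K\to\infty$ and then $i\to\infty$.
\end{proof}

The second lemma is a form of the comparison between weighted and ordinary Hausdorff measures, cf.\ \cite[2.10.24]{Fed69} and \cite{How95}. We give a direct proof.

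\begin{lemma}\label{weighted}
Let $\omega_j$, $j\geq0$, be Borel measures with $\sum_jh_j\omega_j(X)<\infty$, and let $\Lambda\geq1$. Then $\sum_j\omega_j(B(x,\Lambda r_j))<\infty$ for $H^h$-a.e.\ $x$.
\end{lemma}
\begin{proof}
Let $Z_j$ be a maximal $r_j$-separated subset of $X$. Regard the pairs $(z,j)$, $z\in Z_j$, as vertices, and give each $(z,j+1)$ a parent $(z',j)$ with $d(z,z')<r_j$. Put $c(z,j)=\omega_j(B(z,(\Lambda+2)r_j))$. For fixed $j$ these balls have bounded overlap, so $\sum_{(z,j)}h_jc(z,j)<\infty$.

Attach to $(z,j)$ the interval $[s,s+c(z,j))$, where $s$ is the sum of $c$ over its proper ancestors. Given $t\in[0,1)$, select the vertices whose intervals meet $t+\mathbb{Z}$. A vertex is selected for a set of $t$ of measure at most $c(z,j)$. We may therefore fix $t$ such that the sum of $h_j$ over the selected vertices is finite. Each ball $B(z,2r_j)$ is covered by $C$ balls of diameter at most $r_j$. Hence the points that lie in $B(z,2r_j)$ for infinitely many selected vertices form an $H^h$-null set.

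Now let the series diverge at $x$. The sets $Z_j\cap B(x,2r_j)$ are finite and non-empty, and the parent map sends each into the preceding one. By K\"onig's lemma there is an infinite line of descent $(z_j,j)$ with $d(x,z_j)<2r_j$. Since $c(z_j,j)\geq\omega_j(B(x,\Lambda r_j))$, the bounded intervals attached to this line cover $[0,\infty)$. So infinitely many of its vertices are selected, and $x$ lies in the null set.
\end{proof}

Given a $p$-Poincar\'e pair, put $d\nu=g^p\,d\mu$. By \eqref{doubling} and \eqref{PI},
\begin{equation}\label{osc}
\dashint_B|u-u_B|\,d\mu\leq C\big(r^{p-Q}\nu(\lambda B)\big)^{1/p},\qquad B=B(x,r),\ r\leq2,
\end{equation}
with $C$ uniform for $x$ in a bounded set. Lemma \ref{density} then gives, for $H^h$-a.e.\ $x$,
\begin{equation}\label{oscdecay}
\dashint_{B(x,r_j)}|u-u_{B(x,r_j)}|\,d\mu\leq C_x\big(r_j^{p-Q}h_j\big)^{1/p}\quad\text{for all }j.
\end{equation}
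If $p=Q$ or if \eqref{crude} holds, the right side tends to zero. By doubling, such an $x$ is then a Lebesgue point as soon as $(u_{B(x,r_j)})_j$ is a Cauchy sequence.

\section{Proof of Theorem B (i)}
The following condition is a weak version of the chain conditions in \cite{HK00} and \cite{KKa}.

\begin{definition}\label{chain}
The space $X$ satisfies the \textit{weak chain condition} if for every $x\in X$ and $\eta>0$ there is $R>0$ with the following property. For each $0<r<R$ there are points $z_0,\dots,z_k$ such that
\[
d(z_0,x)\geq R,\qquad d(z_k,x)\leq r,\qquad d(z_i,z_{i+1})\leq\eta\,d(z_i,x)\quad(0\leq i<k).
\]
\end{definition}

If $X$ is connected, fix $z_0\neq x$, join it to $x$ by finitely many steps of length at most $\eta r$, and stop at the first point within distance $r$ of $x$. This verifies the condition.

The chain condition of \cite{KKa} also implies it. For every $x$ and $\Lambda>1$, that condition provides balls $B_i=B(z_i,\rho_i)$ such that $z_i\to x$, consecutive balls intersect, and the balls $\Lambda B_i$ have bounded overlap. For large $i$ we thus have $x\notin\Lambda B_i$, that is, $0<\rho_i\leq d(z_i,x)/\Lambda$. It follows that $d(z_i,z_{i+1})\leq2d(z_i,x)/(\Lambda-1)$ for large $i$.

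As in \cite{HK00} and \cite{KKa}, chains allow us to replace balls by the disjoint annuli
\[
A_j(x)=B(x,r_j)\setminus B(x,r_{j+1}).
\]

\begin{lemma}\label{chaining}
Let $X$ satisfy the weak chain condition, let $(u,g)$ be a $Q$-Poincar\'e pair, and put $d\nu=g^Qd\mu$. If $\nu(\{x\})=0$ and $\sum_j\nu(A_j(x))^{1/Q}<\infty$, then $(u_{B(x,r_j)})_j$ is a Cauchy sequence.
\end{lemma}
\begin{proof}
Write $A_j=A_j(x)$ and $e_j=\nu(A_{j-1}\cup A_j\cup A_{j+1})^{1/Q}$ for $j\geq1$. Then $\sum e_j<\infty$. Let $\eta=1/(10\lambda)$. For $z\neq x$ put $B_z=B(z,\eta d(z,x))$ and $f(z)=u_{B_z}$.

Suppose that $z\in A_j$ and $d(z,z')\leq\eta d(z,x)$. Both $B_z$ and $B_{z'}$ lie in $3B_z$ and have measure comparable to $\mu(3B_z)$. Moreover, $3\lambda B_z\subset A_{j-1}\cup A_j\cup A_{j+1}$. Hence \eqref{osc} gives
\begin{equation}\label{step}
|f(z)-f(z')|\leq C_0e_j.
\end{equation}
The annulus $A_j$ is the union of boundedly many sets of diameter at most $\eta r_{j+1}$. By \eqref{step}, the set $U_j=\{t\in\mathbb{R}:\dist(t,f(A_j))\leq C_0e_j\}$ therefore has length at most $Ce_j$.

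Let $1\leq l<m$ and $r_l<R$, and take a chain from Definition \ref{chain} with $r=r_{m+1}$. Let $z_a$ be the successor of its last point outside $B(x,r_l)$, and let $z_b$ be the first subsequent point in $B(x,r_m)$. Then $z_a\in A_l$, $z_b\in A_m$, and the points between them lie in $A_l\cup\dots\cup A_m$. If $z_i\in A_j$, the interval between $f(z_i)$ and $f(z_{i+1})$ lies in $U_j$. Consequently $|f(z_a)-f(z_b)|\leq C\sum_{j\geq l}e_j$. Applying \eqref{osc} on $B(x,2r_l)$ and $B(x,2r_m)$, we obtain
\[
|u_{B(x,r_l)}-u_{B(x,r_m)}|\leq C\sum_{j\geq l}e_j+C\nu(B(x,2\lambda r_l))^{1/Q},
\]
which tends to zero as $l\to\infty$.
\end{proof}

The next lemma is the main estimate. Annuli of different sizes and with different centers may share the same mass. We show that, after discarding a convergent part of the series, each portion of mass is counted at only boundedly many scales of each block $I_n$.

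\begin{lemma}\label{potential}
If $\nu$ is a finite Borel measure and $h$ satisfies \eqref{sharp}, then
\[
\sum_j\nu(A_j(x))^{1/Q}<\infty\quad\text{for $H^h$-a.e. }x.
\]
\end{lemma}
\begin{proof}
By \eqref{discrete}, the non-increasing sequence $w_j$ is summable. Hence $h_j\leq Cj^{1-Q}$. Fix $1<\theta<Q'$ and put $m_j(y)=\nu(B(y,r_j))$. These functions are lower semicontinuous, so the sets
\[
Y_j=\big\{y:\ j^{-2Q}\leq m_{j-2}(y)\leq j^{-(Q-1)/2},\quad m_{j+2}(y)\leq m_{j-2}(y)^\theta\big\},\qquad j\geq2,
\]
are Borel. If $j\in I_n$ and $y\in Y_j$, then
\[
(Q-1)2^{n-1}\leq-\log_2m_{j-2}(y)\leq Q2^{n+2},
\]
and $-\log_2m_{i-2}(y)\geq-\theta\log_2m_{j-2}(y)$ for all $i\geq j+4$. So a point belongs to at most $C(Q,\theta)$ of the sets $Y_j$, $j\in I_n$. Define
\[
\omega_j=W_n^{1/Q'}h_j^{-1}\,\nu|_{Y_j}\quad\text{for }j\in I_n,
\]
and $\omega_0=\omega_1=0$. Then $\sum_jh_j\omega_j(X)\leq C\nu(X)\sum_nW_n^{1/Q'}<\infty$. By Lemmas \ref{density} and \ref{weighted}, $H^h$-a.e.\ $x$ satisfies
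\begin{equation}\label{goodpoint}
\sum_j\omega_j(B(x,r_j))<\infty\quad\text{and}\quad\nu(B(x,10r_j))\leq j^{-(Q-1)/2}\ \text{ for large }j.
\end{equation}
Fix such an $x$, and write $A_j=A_j(x)$ and $b_j=\nu(B(x,r_j))$. We divide the large indices into three classes.

First, the indices with $\nu(A_j)<j^{-2Q}$ contribute at most $\sum j^{-2}$.

Second, if $b_{j-1}-b_{j+2}>b_{j-1}^\theta$, then
\[
\nu(A_j)^{1/Q}\leq(b_{j-1}-b_{j+2})^{1/Q}\leq\frac{b_{j-1}-b_{j+2}}{b_{j-1}^{\theta/Q'}}\leq\int_{b_{j+2}}^{b_{j-1}}s^{-\theta/Q'}\,ds.
\]
These indices contribute at most $3\int_0^{\nu(X)}s^{-\theta/Q'}ds<\infty$. This is the summation device of \cite[Lemma 2.2]{KKa}.

Third, let $j$ be any other large index and let $y\in A_j$. We have
\[
B(x,r_{j-1})\subset B(y,r_{j-2})\subset B(x,10r_j),\qquad B(y,r_{j+2})\subset B(x,r_{j-1})\setminus B(x,r_{j+2}).
\]
Thus $j^{-2Q}\leq m_{j-2}(y)\leq j^{-(Q-1)/2}$ and
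\[
m_{j+2}(y)\leq b_{j-1}-b_{j+2}\leq b_{j-1}^\theta\leq m_{j-2}(y)^\theta.
\]
This means that $A_j\subset Y_j$. If $j\in I_n$, Young's inequality now gives
\[
\nu(A_j)^{1/Q}\leq\big(\omega_j(B(x,r_j))\,h_jW_n^{-1/Q'}\big)^{1/Q}\leq\omega_j(B(x,r_j))+w_jW_n^{-1/Q}.
\]
The first terms are summable by \eqref{goodpoint}. The second terms add up to at most $\sum_nW_n^{1/Q'}<\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem B (i)}]
By Lemmas \ref{density} and \ref{potential}, the assumptions of Lemma \ref{chaining} hold at $H^h$-a.e.\ point. Together with \eqref{oscdecay}, this proves the claim.
\end{proof}

\section{Proof of Theorem B (ii)}
The function $u$ will be a sum of cutoff functions that are locally constant off a null set. For such a cutoff, \eqref{PI} requires very little of $g$ at small scales. This lets the same mass of $g^Q$ serve in many blocks $I_n$.

\subsection*{The space}
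We use a variant of the Vicsek tree. Let $q=\lceil3^Q\rceil$. Choose $q_j\in\{\lfloor3^Q\rfloor,q\}$, $j\geq1$, inductively so that $\mu_j=(q_1\cdots q_j)^{-1}$ satisfies $r_j^Q/2\leq\mu_j\leq2r_j^Q$, and put $\mu_0=1$.

Let $T_0$ be one edge of length $1$. To obtain $T_j$ from $T_{j-1}$, divide each edge into three equal edges and attach $q_j-3$ new edges of length $r_j$ at one of its two division points. These $q_j$ edges are its children. Let $T$ be the completion of $\bigcup T_j$ in the path metric. It is a compact geodesic tree with $1\leq\diam T\leq2$.

The closure of the union of all descendants of an edge of $T_j$ is a \textit{cell of level $j$}, and that edge is its \textit{spine}. Let $\mathcal{D}_j$ be the family of these cells. They cover $T$, have diameter at most $2r_j$, and meet each other only at endpoints of their spines. The vertex degrees in $T_j$ are at most $q$, so a set of diameter at most $\Lambda r_j$ meets at most $C(\Lambda)$ of them.

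Each cell is the union of its children. The \textit{middle child} is the one whose spine is the middle third of the parent's spine. A descendant of $D$, possibly $D$ itself, is \textit{spinal} if its spine lies in the spine of $D$. There are $3^k$ spinal descendants $k$ levels below $D$.

Suppose that we give mass $1$ to $T$ and successively distribute the mass of each cell among its children, so that the largest mass of level $j$ tends to zero. This defines a measure on the space $\Sigma$ of sequences $D_0\supset D_1\supset\cdots$, $D_j\in\mathcal{D}_j$. Its image on $T$ is a Borel probability measure without atoms that has the prescribed values on cells. Equal distribution gives a measure $\mu$ with $\mu(D)=\mu_j$ for $D\in\mathcal{D}_j$. With this measure, $T$ is Ahlfors $Q$-regular.

For $D\in\mathcal{D}_j$, take the function on its spine that is $0$ at the endpoints, $1$ on the middle third, and affine on the outer thirds. Let $\varphi_D$ be its composition with the nearest point projection of $T$ onto the spine. Then $\varphi_D$ is $3/r_j$-Lipschitz, equals $1$ on the middle child, and vanishes on the other cells of level $j$. It is constant on every ball that misses the spine of $D$.

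\subsection*{Admissible measures}
Let $h$ be a regular gauge. In the constructions below we replace $h_j$ by the comparable number $h(\mu_j^{1/Q})/h(1)$, and change $w_j$ and $W_n$ accordingly. Then $h_j\to0$ and
\begin{equation}\label{normal}
h_0=1,\qquad h_{j+1}\leq h_j\leq q_{j+1}h_{j+1},\qquad h_j\leq Ch(r_j).
\end{equation}
Call a probability measure $\sigma$ \textit{admissible} if, for all $j$ and $D\in\mathcal{D}_j$, we have $\sigma(D)\leq h_j$ and the middle child of $D$ has measure at least $\sigma(D)/q$. Such a measure satisfies $\sigma(B)\leq Ch(\diam B)$ for all balls. Hence $\sigma(E)>0$ implies $H^h(E)>0$.

We use two rules to distribute the mass $m\leq h_j$ of a cell of level $j$. \textit{Splitting} divides it equally among the children. A \textit{greedy step} gives all of it to the middle child if $m\leq h_{j+1}$, and splits it otherwise. By \eqref{normal}, both rules preserve admissibility, and so do convex combinations. If we start from a cell of mass $m$ and take only greedy steps, then
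\begin{equation}\label{greedy}
\text{every positive mass obtained at level $i$ is at least }\min\{m,h_i/q\}.
\end{equation}

\begin{lemma}\label{pair}
Let $1\leq p\leq Q$, let $\sigma$ be admissible, and let $J$ be a set of non-negative integers. For $j\in J$, let $a_j>0$, let $k_j\geq0$ be an integer, and let $K_j$ be the union of a family $\mathcal{K}_j\subset\mathcal{D}_j$. Suppose, with all sums taken over $j\in J$, that
\begin{enumerate}
\item[(a)] $2^ja_j$ is non-decreasing on $J$;
\item[(b)] $\sigma(D')\geq c(a_j/r_j)^p\mu(D')$ whenever $D'$ has level at most $j+k_j$ and is a spinal descendant of a cell in $\mathcal{K}_j$;
\item[(c)] $\sum3^{-k_j(Q-1)}(a_j/r_j)^p\mu(K_j)<\infty$;
\item[(d)] $\sum a_j=\infty$, and $\sum_{j\leq N}a_j\sigma(K_j)\geq\frac12\sum_{j\leq N}a_j$ for infinitely many $N$.
\end{enumerate}
Then \eqref{failure} holds for some $p$-Poincar\'e pair on $T$ and some compact set $E$.
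\end{lemma}
\begin{proof}
Let $\varphi_j=\sum_{D\in\mathcal{K}_j}\varphi_D$. This function is $3/r_j$-Lipschitz with values in $[0,1]$, and $\int\varphi_j\,d\sigma\geq\sigma(K_j)/q$. By (d) and Fatou's lemma for bounded functions,
\[
\int\limsup_{N\to\infty}\frac{\sum_{j\leq N}a_j\varphi_j}{\sum_{j\leq N}a_j}\,d\sigma\geq\frac1{2q}.
\]
Hence $\sum a_j\varphi_j=\infty$ on a compact set $E$ with $\sigma(E)>0$. The partial sums are continuous and increasing, so they diverge uniformly on $E$. We can thus divide the non-negative integers into consecutive finite intervals $P_1,P_2,\dots$ such that $\sum_{j\in J\cap P_m}a_j\varphi_j\geq(5/4)^m$ on $E$. Put
\[
\epsilon_j=(4/5)^m\ \text{ for }j\in P_m,\qquad c_j=\epsilon_ja_j,\qquad u=\sum_{j\in J}c_j\varphi_j.
\]
Then $u$ is lower semicontinuous and infinite on $E$, which gives \eqref{failure}.

We next define $g$. Let $\sigma_s$ be the measure that has the same mass as $\sigma$ on each cell of level $s$ and is a multiple of $\mu$ there. Choose integers $s(m)\geq 0$ with $s(m)\geq j+k_j$ for all $j\in J$, $j\leq m$. Let $S_j$ be the union of the spinal descendants of level $j+k_j$ of the cells in $\mathcal{K}_j$, and set
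\[
\nu=\sum_{m\geq0}(\epsilon_m^p-\epsilon_{m+1}^p)\,\sigma_{s(m)}+\sum_{j\in J}(a_j/r_j)^p\mu|_{S_j}.
\]
Since $\mu(S_j)\leq C3^{-k_j(Q-1)}\mu(K_j)$, this measure is finite by (c). It is absolutely continuous, so $d\nu=g^pd\mu$ with $g\in L^p(T)$. For every spinal descendant $D'$ of a cell in $\mathcal{K}_j$,
\begin{equation}\label{pay}
(c_j/r_j)^p\mu(D')\leq C\nu(D').
\end{equation}
Indeed, if the level of $D'$ is at most $j+k_j$, the first sum gives $\nu(D')\geq\epsilon_j^p\sigma(D')$ and (b) applies. Otherwise $D'\subset S_j$ and we use the second sum.

It remains to check \eqref{PI} for $B=B(x,r)$. We may assume that $r\leq3$, so that $\diam B\geq r/6$. Choose $i\geq0$ with $r_i<r\leq3r_i$ and put $G=(\dashint_{3B}g^pd\mu)^{1/p}$. Every cell of level at least $i$ that meets $B$ lies in $3B$.

For $j>i$, sum \eqref{pay} over the cells of $\mathcal{K}_j$ that meet $B$. This gives $\int_B(c_j\varphi_j)^pd\mu\leq Cr_j^p\nu(3B)$, and hence
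\begin{equation}\label{fine}
\sum_{j>i}\dashint_Bc_j\varphi_j\,d\mu\leq C\sum_{j>i}r_jG\leq CrG.
\end{equation}
In particular, $u$ is integrable.

For $j\leq i$, the function $\varphi_j$ is constant on $B$ unless $B$ meets the spine of a cell in $\mathcal{K}_j$. If there are such indices $j\leq i$, let $l$ be the largest. Then $B$ meets a spinal descendant of level $i$ of a cell in $\mathcal{K}_l$, and \eqref{pay} gives $c_l/r_l\leq CG$. By (a) and the choice of $\epsilon_j$, the sequence $(5/2)^jc_j$ is non-decreasing on $J$. So the oscillation of $\sum_{j\leq i}c_j\varphi_j$ on $B$ is at most
\[
6r\sum_{j\leq l}\frac{c_j}{r_j}\leq6r\,\frac{c_l}{r_l}\sum_{j\leq l}(5/6)^{l-j}\leq CrG.
\]
Together with \eqref{fine}, this proves \eqref{PI} with $\lambda=3$.
\end{proof}

To arrange (a), we use the following observation. In a finite or infinite sequence of positive numbers $x_j$ with consecutive indices, call $j$ a \textit{record} if $2^jx_j\geq2^ix_i$ for all earlier $i$. If $j$ is the last record not exceeding $i$, then $x_i\leq2^{j-i}x_j$. Therefore
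\begin{equation}\label{records}
\sum_ix_i\leq2\sum_{j\text{ a record}}x_j.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem B (ii)}]
Assume that $\sum_nW_n^{1/Q'}=\infty$.

\textit{Step 1: the coefficients.} We first replace $h_j$ by $\min\{h_j,(j+1)^{1-Q}\}$, so that $w_j\leq1/(j+1)$. This preserves \eqref{normal}, since $q_{j+1}\geq2^{Q-1}$. It also preserves the divergence, which is clear if only finitely many terms change. Otherwise the new sequence has $w_j=1/(j+1)$ for infinitely many $j$. For these $j\geq1$, monotonicity gives $\sum_{j/2\leq i\leq j}w_i\geq1/4$. This sum involves at most two blocks when $j$ is large, so $W_n\not\to0$.

Let $J_n$ consist of those records of $(w_j)_{j\in I_n}$ for which $w_j\geq j^{-2}$, and put $V_n=\sum_{j\in J_n}w_j$. By \eqref{records}, $W_n\leq2V_n+4/N_n$. Hence $\sum V_n^{1/Q'}=\infty$. Also $V_n\leq\log N_{n+1}\leq N_n$. For $j\in J_n$ define
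\[
\pi_j=w_j/V_n,\qquad a_j=V_n^{1/Q'}\pi_j,\qquad k_j=n.
\]
Then $\sum_{j\in J_n}\pi_j=1$ if $J_n\neq\emptyset$, and $a_j^Q=\pi_jh_j$. Since $N_n\leq j<N_n^2$,
\begin{equation}\label{sizes}
N_n^{-4(Q-1)}\leq h_j\leq N_n^{1-Q},\qquad\pi_j\geq N_n^{-5},\qquad N_n^{-5}\leq a_j\leq1.
\end{equation}

Fix an integer $L\geq2$ with $2^L(Q-1)\geq4Q+2$. Choose a set $\mathcal{N}$ of integers $n\geq2$ in one residue class modulo $L$ such that $\sum_{n\in\mathcal{N}}V_n^{1/Q'}=\infty$ and every $n\in\mathcal{N}$ satisfies
\[
J_n\neq\emptyset,\qquad q^{n+1}\leq N_n,\qquad2^{N_n-N_{n-1}}\geq N_n^5.
\]
This is possible because the two inequalities hold for all large $n$. Put $J=\bigcup_{n\in\mathcal{N}}J_n$. Condition (a) of Lemma \ref{pair} holds within each $J_n$ by the definition of a record. Between different blocks it follows from \eqref{sizes} and the last inequality above.

\textit{Step 2: the measure.} We define $\sigma$ up to level $s_n=\max J_n+n$ by induction over $n\in\mathcal{N}$. Let $s$ be the level reached at the previous stage, with $s=0$ at the start. Then $s\leq N_{n-1}+n\leq N_n$. Our induction hypothesis is that $\sigma$ is admissible up to level $s$ and that
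\begin{equation}\label{induction}
\text{every positive mass of level $s$ is at least }N_n^{1-Q}.
\end{equation}

For $j\in J_n$, let $\sigma^j$ be the continuation of $\sigma$ that takes greedy steps from level $s$ to level $j$, splits from level $j$ to level $j+n$, and takes greedy steps from there to level $s_n$. Define
\[
\sigma=\sum_{j\in J_n}\pi_j\sigma^j\ \text{ up to level }s_n,\qquad\mathcal{K}_j=\{D\in\mathcal{D}_j:\sigma^j(D)>0\}.
\]
Admissibility is preserved. By \eqref{greedy}, \eqref{sizes} and \eqref{induction},
\begin{equation}\label{heavy}
\sigma^j(D)\geq h_j/q\ \text{ for }D\in\mathcal{K}_j,\qquad\text{and so}\qquad\#\mathcal{K}_j\leq q/h_j.
\end{equation}
By \eqref{greedy} and \eqref{normal}, every positive mass of $\sigma^j$ at level $s_n$ is at least
\[
\min\{q^{-n-1}h_j,\ h_{s_n}/q\}\geq q^{-n-1}h_{\max J_n}\geq N_n^{-1-4(Q-1)}.
\]
Since $\pi_j\geq N_n^{-5}$, every positive mass of $\sigma$ at that level is at least $N_n^{-4Q-2}\geq N_{n+L}^{1-Q}$. This gives \eqref{induction} for the next stage.

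\textit{Step 3: conditions (b)--(d) with $p=Q$.} Let $j\in J_n$, $n\in\mathcal{N}$. If $D'$ is a descendant of $D\in\mathcal{K}_j$ of level at most $j+n$, then
\[
\sigma(D')\geq\pi_j\sigma^j(D)\frac{\mu(D')}{\mu(D)}\geq c\,\pi_jh_jr_j^{-Q}\mu(D')=c(a_j/r_j)^Q\mu(D').
\]
This is (b). By \eqref{heavy}, $(a_j/r_j)^Q\mu(K_j)\leq C\pi_j$. So the sum in (c) is at most $C\sum_n3^{-n(Q-1)}<\infty$.

Finally, if $l\in J_n$ and $l\geq j$, then $\sigma^l$ and $\sigma^j$ agree at level $j$, so $\sigma^l(K_j)=1$. Therefore
\[
\sum_{j\in J_n}a_j\sigma(K_j)\geq V_n^{1/Q'}\sum_{\substack{j,l\in J_n\\ j\leq l}}\pi_j\pi_l\geq\frac12V_n^{1/Q'}=\frac12\sum_{j\in J_n}a_j.
\]
This gives (d), and Lemma \ref{pair} completes the proof.
\end{proof}

\begin{remark}
There is also a bounded example. The pair $(\sin u,g)$ is a $Q$-Poincar\'e pair. For $x\in E$, the means $u_{B(x,r_j)}$ tend to infinity. Since $\nu$ has no atoms, \eqref{osc} shows that their increments tend to zero and that $(\sin u)_{B(x,r_j)}-\sin(u_{B(x,r_j)})\to0$. Hence the means of $\sin u$ have no limit at any point of $E$.
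\end{remark}

\section{Proofs of Theorems C and D}
\begin{proof}[\textbf{Proof of Theorem C}]
By \eqref{oscdecay} and doubling, $H^h$-a.e.\ $x$ satisfies
\[
|u_{B(x,r_{j+1})}-u_{B(x,r_j)}|\leq C_x\big(r_j^{p-Q}h_j\big)^{1/p}.
\]
Part (i) follows from \eqref{discrete}. For part (ii), let $h_j=h(\mu_j^{1/Q})/h(1)$ as in \eqref{normal}, and put $a_j=(r_j^{p-Q}h_j)^{1/p}$. Then $\sum a_j=\infty$.

\textit{The case $p=Q$.} Give two distinct points of $\Sigma$ the distance $r_j$, where $j$ is the level of their last common cell. With the equally distributed measure $\mu$, this is an Ahlfors $Q$-regular Cantor set. Its balls are the cylinders determined by cells. Let $\sigma$ be obtained by greedy steps only, and let $K_j$ be the union of the cylinders of level $j$ with positive mass. Each of them has mass at least $h_j/q$.

Choose $\epsilon_j\downarrow0$ with $\sum\epsilon_ja_j=\infty$. With $\sigma_m$ as in the proof of Lemma \ref{pair}, set
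\[
u=\sum_j\epsilon_ja_j\chi_{K_j},\qquad\nu=\sum_m(\epsilon_m^Q-\epsilon_{m+1}^Q)\sigma_m,\qquad d\nu=g^Qd\mu.
\]
Every cylinder $D\subset K_j$ of level $j$ satisfies $\nu(D)\geq(\epsilon_ja_j)^Q/q$. On a cylinder $B$ of level $i$, the terms of $u$ with $j\leq i$ are constant. The others satisfy $\int_B(\epsilon_ja_j\chi_{K_j})^Qd\mu\leq Cr_j^Q\nu(B)$. Summing as in \eqref{fine} proves integrability and \eqref{PI}. The function $u$ is lower semicontinuous and is infinite on the compact set $E=\bigcap K_j$. Since $\sigma(E)=1$ and $\sigma(B)\leq Ch(\diam B)$, we obtain \eqref{failure}.

\textit{The case $p<Q$.} By \eqref{records}, the sum of $a_j$ over its records diverges. For each $m$, keep only the last record, if any, with $2^{-m-1}<h_j\leq2^{-m}$. The sum still diverges, since in this range $a_j$ is comparable to $2^{-m/p}3^{j(Q-p)/p}$. Now keep a suitable residue class of $m$ modulo an integer $L$, to be fixed below. We obtain a set $J=\{j_1<j_2<\cdots\}$ that satisfies (a) of Lemma \ref{pair}, with
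\[
\sum_{j\in J}a_j=\infty,\qquad h_{j_{k+1}}\leq2^{1-L}h_{j_k}.
\]

Define $\sigma$ on $T$ by splitting at every spinal descendant of every cell whose level is in $J$, and by taking greedy steps at all other cells. Let $\gamma=(Q-1)/(2Q)$ and
\[
M_k=\sum_{D\in\mathcal{D}_{j_k},\ \sigma(D)>0}\sigma(D)\big(h_{j_k}/\sigma(D)\big)^\gamma.
\]
Fix a cell $D$ in this sum. Group its descendants of level $j_{k+1}$ according to the last level $j_k+l$ at which their line of descent is spinal in $D$. Group $l$ has total mass at most $C3^{-l(Q-1)}\sigma(D)$. Once a line has left the spine, it takes greedy steps up to level $j_{k+1}$. By \eqref{greedy}, each positive mass in group $l$ is thus at least $c\min\{3^{-lQ}\sigma(D),h_{j_{k+1}}\}$. It follows that
\[
M_{k+1}\leq C\sum_D\sigma(D)\sum_{l\geq0}3^{-l(Q-1)}\left(1+3^{lQ\gamma}\Big(\frac{h_{j_{k+1}}}{\sigma(D)}\Big)^\gamma\right)\leq C+C2^{-L\gamma}M_k,
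\]
with constants depending only on $Q$. For $L$ large, $(M_k)$ is therefore bounded.

By Chebyshev's inequality, there is $c_0>0$ such that the families $\mathcal{K}_j=\{D\in\mathcal{D}_j:\sigma(D)\geq c_0h_j\}$ satisfy $\sigma(K_j)\geq1/2$ for all $j\in J$. This gives (d). Take $k_j=j$, and note that $(a_j/r_j)^p=h_jr_j^{-Q}$. Then (b) holds because $\sigma(D')=\sigma(D)\mu(D')/\mu(D)$ for all spinal descendants $D'$ of $D\in\mathcal{K}_j$. Condition (c) holds because $h_j\#\mathcal{K}_j\leq1/c_0$. Now apply Lemma \ref{pair}.
\end{proof}

The last proof combines Maz'ya's truncation method, for which see \cite{HK00}, with a covering argument in $X\times\mathbb{R}$. We return to the notation of Section 2.

\begin{proof}[\textbf{Proof of Theorem D}]
It is enough to consider points $x$ in a fixed ball $B_0$. Let $m_j(x)$ be a median of $u$ on $B(x,r_j)$. It differs from $u_{B(x,r_j)}$ by at most twice the left side of \eqref{oscdecay}. So it suffices to show that $(m_j(x))_j$ is a Cauchy sequence for $H^h$-a.e.\ $x\in B_0$.

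Let $\Delta_j(x)$ be the closed interval between $m_j(x)$ and $m_{j+1}(x)$, and let $I=[a,b]\subset\Delta_j(x)$ with $a<b$. The truncation $v=\min\{\max\{u,a\},b\}$ equals one endpoint of $I$ on at least half of $B(x,r_j)$, and the other on at least half of $B(x,r_{j+1})$. Its mean oscillation on $B(x,r_j)$ is therefore at least $c|I|$. With $d\nu=g^Qd\mu$, the truncation property gives
\begin{equation}\label{trunc}
|I|^Q\leq C\nu\big(B(x,\lambda r_j)\cap u^{-1}(I)\big).
\end{equation}

For $k\geq1$ choose $j(k)$ with $2^k\sum_{j\geq j(k)}w_j\leq1/k$. Let $\mathcal{F}_k$ be the family of rectangles $B(x,\lambda r_j)\times I$, where $x\in B_0$, $j\geq j(k)$, and $I\subset\Delta_j(x)$ is a closed interval of length $2^kw_j$. For $j=j(k),j(k)+1,\dots$ in turn, select a maximal family of rectangles of index $j$ that are disjoint from each other and from those already selected. Call the resulting family $\mathcal{G}_k$. The corresponding sets in \eqref{trunc} are disjoint, so
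\begin{equation}\label{packing}
\sum_{\mathcal{G}_k}(2^kw_j)^Q\leq C\nu(X).
\end{equation}
Each rectangle of $\mathcal{F}_k$, with center $x$ and interval $I$, meets a selected rectangle $B(z,\lambda r_j)\times I'$ of no larger index. Since $w_j$ is non-increasing, we then have $d(x,z)<2\lambda r_j$ and $I\subset3I'$.

Define $\omega_j$ by placing a mass $2^kw_j$ at the center $z$ of each rectangle of index $j$ in $\mathcal{G}_k$, and summing over $k$. Since $h_jw_j=w_j^Q$, \eqref{packing} yields
\[
\sum_jh_j\omega_j(X)\leq C\nu(X)\sum_k2^{k(1-Q)}<\infty.
\]

Suppose that $(m_j(x))_j$ is not a Cauchy sequence. Then there is $\delta>0$ such that, for every $k$, the union of the intervals $\Delta_j(x)$, $j\geq j(k)$, has length at least $\delta$. Those with $|\Delta_j(x)|<2^kw_j$ have total length at most $1/k$. The others are unions of intervals of rectangles in $\mathcal{F}_k$ with center $x$. They are thus covered by the tripled intervals of those rectangles in $\mathcal{G}_k$ for which $d(x,z)<2\lambda r_j$. Hence $\mathcal{G}_k$ contributes at least $(\delta-1/k)/3$ to $\sum_j\omega_j(B(x,2\lambda r_j))$, and this series diverges. By Lemma \ref{weighted}, such points $x$ form an $H^h$-null set.
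\end{proof}

\end{document}
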